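\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\PoA}{\mathrm{PoA}}

\begin{document}

\title{Market Power and Nash Welfare in the Fisher Market Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fisher market mechanism divides goods by giving each agent a budget of artificial money, collecting linear valuations, and computing a market equilibrium. With truthful reports it maximizes the Nash social welfare. Agents can gain by misreporting, however, and the resulting price of anarchy was known only to lie between $e^{1/e}\approx1.445$ and $2$. In this paper, we show that it lies between $1.501$ and $1.506$, for every tie-breaking rule. Thus neither earlier bound is tight, and the constant is fixed to within $0.005$; we do not determine it exactly. The analysis rests on the observation that a strategic agent plays a proportional sharing game in every self-contained part of the market. This yields a characterization of equilibria in terms of spending, and also an efficiency bound that can be computed from the observed outcome. Finally, we construct the inefficient equilibria explicitly and use them to locate the remaining gap.
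\end{abstract}

\section{Introduction}

Many shared resources, e.g., computing capacity or donated food, have to be divided without real payments. A classical solution is to hand out artificial money and let a market do the work. Each agent receives a budget, prices are set so that demand meets supply, and each agent buys the best bundle she can afford. This is the Fisher market, and with equal budgets it is the competitive equilibrium from equal incomes \cite{varian}.

For linear valuations, the outcome maximizes the budget-weighted geometric mean of the utilities, known as the Nash social welfare \cite{eg}. But the operator of the market does not know the valuations and has to ask for them. An agent who buys a large part of some good moves its price, and so she has a reason to misreport \cite{adsul}. This raises a basic question: \emph{how much Nash social welfare does the Fisher market lose when its participants are strategic?}

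Br\^anzei, Gkatzelis and Mehta \cite{bgm} posed this question and proved that the worst-case ratio between the optimum and a Nash equilibrium is at least $e^{1/e}$ and at most $2$. To our knowledge, neither bound has been improved since. The difficulty is that a single misreport changes the purchases of everybody else, so an agent's payoff has no closed form.

Our starting point is an idea from the study of sharing platforms by Fang, Huang and Wierman \cite{fhw}. In their model, an owner who supplies $s_i$ out of a total $S$ earns the fraction $s_i/S$ of a fixed pot, so her marginal return is discounted by the factor $1-s_i/S$. They use this marginal condition to eliminate private utilities and to bound a welfare gap by quantities visible in the market. The Fisher market has no proportional rule built into it. We show that one emerges nevertheless, and that the same method then applies.

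\paragraph*{Contributions of this paper}
\emph{This paper determines the price of anarchy of the Fisher market mechanism with linear valuations up to an additive $0.005$.} There are three contributions.

\emph{First}, we give necessary conditions for Nash equilibria (Theorem~\ref{thm:char}). An agent may value some goods at a premium over their prices, but the premium is limited by her share of the spending on them, as in a proportional sharing game. Moreover, her premium is the same on all the goods that any one rival buys.

\emph{Second}, we prove that the price of anarchy is below $1.506$, improving on $2$ (Theorem~\ref{thm:upper}). The proof tracks how the optimum redistributes the equilibrium bundles. An agent who loses much at equilibrium keeps part of her own bundle in the optimum, and this limits what the others can gain from the rest of it. We also obtain a bound that depends on observed spending alone (Theorem~\ref{thm:observable}).

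\emph{Third}, we prove that the price of anarchy is above $1.501$, improving on $e^{1/e}$ (Theorem~\ref{thm:lower}). With equal budgets we obtain the lower bound $1.485$, which also exceeds $e^{1/e}$.

The two main bounds do not coincide, so the exact constant remains open. Section~\ref{sec:case} shows where they differ.

\paragraph*{Related literature}
This work draws on two lines of research: (i) strategic behavior in Fisher markets, and (ii) proportional sharing.

\textbf{Strategic behavior in Fisher markets.} Adsul et al.\ \cite{adsul} introduced the game and showed that an agent can resolve ties in her favor by perturbing her report. Our Lemma~\ref{lem:steer} is a version of that idea. Later work bounds the gain from a misreport \cite{chen}, the loss of utilitarian welfare \cite{branzei14}, and the loss in large markets \cite{coletao}. The truthful mechanism of \cite{cgg} approximates the Nash social welfare within a factor $e$, but it discards goods.

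The closest work is \cite{bgm}. Its upper bound considers one large deviation per agent, whereas ours uses small deviations. Its lower bound uses agents who satisfy their needs almost for free and spend their budgets elsewhere, together with a bidder who holds prices up without buying. We borrow both devices. We also use two standard tools for linear markets, namely scaling the prices of a closed set of goods \cite{dpsv} and monotonicity of prices \cite{jv}. The constant $e^{1/e}$ comes from the inequality $\ln t\le t/e$, which is also our base case; see \cite{gtv} for its role in comparing competitive equilibria with Nash welfare.

\textbf{Proportional sharing.} Division in proportion to bids goes back to Shapley and Shubik \cite{ss}, Tullock \cite{tullock} and Kelly \cite{kelly}. Johari and Tsitsiklis \cite{jt} bounded its inefficiency by linearizing utilities at equilibrium, a technique that predates \cite{fhw}. See \cite{cv,cfs} for later developments and \cite{flz,bgm,ampw} for versions with artificial money. In all of these games the rivals' bids stay fixed when one player deviates. In a Fisher market the rivals' money moves, which is both the obstacle to the analysis and the source of the extra structure that we exploit.

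\section{Modeling a Fisher market}\label{sec:model}

We use the model of \cite{bgm}, restricted to linear valuations.

\subsection{Model preliminaries}

There are finitely many agents and finitely many divisible goods, each in unit supply. An \emph{allocation} $x$ gives agent $i$ a share $x_{ij}\ge0$ of good $j$, with $\sum_i x_{ij}\le1$. Agent $i$ has a public budget $B_i>0$, and $B=\sum_iB_i$. For a vector $p$ indexed by goods and a set $U$ of goods, we write $p(U)=\sum_{j\in U}p_j$. We also write $t^+=\max\{t,0\}$.

\subsection{Modeling agents}

Agent $i$ has a nonzero valuation $v_i\ge0$ and utility $v_i\cdot x_i$. Money has no value to her. Her strategy is a nonzero \emph{report} $\hat v_i\ge0$. (A zero report wins nothing and is never a best response.) At prices $p$, a good $j$ is a \emph{best buy} for $i$ if it maximizes $\hat v_{ij}/p_j$ among the goods with $\hat v_{ij}>0$.

\subsection{Modeling the mechanism}

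Goods that nobody reports have price zero and are withheld. A \emph{market equilibrium} $(p,x)$ gives every other good a positive price and sells it completely, while each agent spends her whole budget on best buys. We denote the spending of $i$ on $j$ by $f_{ij}=p_jx_{ij}$.

We use three classical facts \cite{eg}. A market equilibrium exists, its prices are unique, and its allocation maximizes $\sum_iB_i\ln(\hat v_i\cdot x_i)$ over all allocations.

The mechanism outputs a market equilibrium for the reports. If there are several, it chooses by an arbitrary fixed rule, which may even depend on the true valuations. All our results hold for every such rule. A \emph{Nash equilibrium} is a profile of reports at which no agent can raise her true utility by changing her own report. Every agent has positive utility there, since a truthful report guarantees this.

The objective is the Nash social welfare
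\[
\NSW(x)=\prod_i(v_i\cdot x_i)^{B_i/B}.
\]
The \emph{price of anarchy}, $\PoA$, is the supremum of $\NSW(y)/\NSW(x)$ over all instances, all allocations $y$, and all outcomes $x$ of pure Nash equilibria.

\section{Equilibrium Efficiency}\label{sec:main}

We first describe what a Nash equilibrium reveals about the true valuations (Section~\ref{sec:char}) and then use this description to bound the welfare loss (Section~\ref{sec:welfare}). All proofs are in the appendix.

\subsection{Characterization of equilibria}\label{sec:char}

Call a nonempty set $U$ of goods \emph{self-contained for $i$} if every other agent spends either all or none of her budget in $U$. Suppose that the others spend $\beta$ in $U$ and that $i$ spends $b$ there. As long as the prices in $U$ move together, $i$ holds the fraction $b/(\beta+b)$ of $U$. This is the share of an owner in \cite{fhw}. The marginal cost of buying more exceeds the price by the factor $1+b/\beta$, so $i$ may leave goods of $U$ unbought even though she values them at a premium of $b/\beta$. Our first theorem makes this precise.

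\begin{theorem}\label{thm:char}
Let $(p,x)$ be the outcome of a Nash equilibrium. Every good that some agent values has a positive price. Further, each agent $i$ either receives all of every good that she values, or has a number $\lambda_i>0$ and premiums $h_{ij}\ge0$ on the priced goods such that:
\begin{enumerate}[(i)]
\item $v_{ij}\le\lambda_i(1+h_{ij})p_j$, with equality if $x_{ij}>0$.
\item For each agent $l\ne i$, the premium $h_{ij}$ is the same for all goods $j$ that $l$ buys.
\item For every $t\ge0$, the set $U=\{j:h_{ij}>t\}$ satisfies
\[
\sum_{j\in U}h_{ij}(p_j-f_{ij})\le\sum_{j\in U}f_{ij}.
\]
\end{enumerate}
\end{theorem}

Two remarks are in order. First, Part (iii) is the proportional sharing condition: if there is a single positive premium $h$, it reads $h\le b/\beta$. It is an inequality because a rival may be indifferent toward a good that she does not buy, which puts a kink in the payoff of $i$.

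Second, Part (ii) is specific to markets. If $i$ bids up one of the goods that $l$ buys, then $l$ moves to the others, and their prices rise too. Hence, from the viewpoint of $i$, the bundle of $l$ is a single commodity.

\subsection{Nash welfare at equilibrium}\label{sec:welfare}

We can now state the main result.

\begin{theorem}\label{thm:upper}
For every Nash equilibrium outcome $x$ and every allocation $y$,
\[
\NSW(y)\le e^{0.409}\,\NSW(x).
\]
In particular, $\PoA<1.506$.
\end{theorem}

The proof compares $y$ with $x$ bundle by bundle. Assume without loss of generality that $y$ allocates everything. Let
\[
c_{il}=\sum_jy_{ij}f_{lj}
\]
be the value, at equilibrium prices, of the part of $l$'s bundle that $y$ gives to $i$. Define
\begin{equation}\label{eq:azw}
a_i=\frac{c_{ii}}{B_i},\qquad z_i=\frac1{B_i}\sum_{l\ne i}c_{il},\qquad w_i=\frac1{B_i}\sum_{l\ne i}\frac{c_{il}^2}{B_l}.
\end{equation}
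Thus $a_i$ is what $i$ keeps and $z_i$ is what she takes from others. The quantity $w_i$ discounts $z_i$ when she takes only part of a rival's bundle. Writing $\rho_i=(v_i\cdot y_i)/(v_i\cdot x_i)$, $\gamma=0.409$ and $\kappa=\gamma-1/e$, we show that
\begin{equation}\label{eq:key}
\ln\rho_i\le\frac{a_i+z_i}{e}+\kappa\,(w_i+2a_i-a_i^2).
\end{equation}
The first term is the loss that a price taker could suffer, and the second is the additional loss due to market power. The budget-weighted average of $a_i+z_i$ is $1$, and that of $w_i+2a_i-a_i^2$ is at most $1$. The theorem follows.

Theorem~\ref{thm:upper} is a worst-case statement. Like the welfare bound in \cite{fhw}, the next one can be evaluated by an outside observer. Let $\sigma_i$ be the largest value of $f_i(U)/p(U)$ over the sets $U$ of priced goods that are self-contained for $i$.

\begin{theorem}\label{thm:observable}
Let $x$ be a Nash equilibrium outcome with $\sigma_i<1$ for all $i$. Then every allocation $y$ satisfies
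\[
\frac{\NSW(y)}{\NSW(x)}\le\prod_i(1-\sigma_i)^{-B_i/B}.
\]
\end{theorem}

Note that an agent can buy all of a good and still have a small $\sigma_i$ only if that good is not a self-contained set, which is impossible; so the theorem concerns markets in which every good is shared. In such markets, a large share of a single good is harmless as long as the other buyers of that good also shop elsewhere.

\section{Sustaining Inefficiency}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is nearly tight.

\begin{theorem}\label{thm:lower}
The following lower bounds hold.
\begin{enumerate}[(i)]
\item $\PoA\ge(441/185)^{5/13}\,(125/49)^{1/13}>1.501$.
\item For instances with equal budgets, the price of anarchy is at least $8/\sqrt{29}>1.485$.
\end{enumerate}
\end{theorem}

Part (i) comes from the following family of instances.

\begin{example}[Two agents with market power]\label{ex:cell}\normalfont
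Fix an integer $Z\ge2$ and let $\delta=1/Z$. The market consists of $Z^2$ identical \emph{cells} and two teams of $Z$ \emph{watchers} each. A cell has four goods $M,S_1,S_2,D$ and three agents, called agent~1, agent~2 and the \emph{anchor}. Table~\ref{tab:cell} gives their budgets, their intended spending, and the resulting prices $p$. Each watcher has budget $1$ and a good of her own, with price $1$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & Budget & $M$ & $S_1$ & $S_2$ & $D$\\\hline
Agent 1 & $10$ & $5$ & $5$ & & \\
Agent 2 & $2$ & $1$ & & $1$ & \\
Anchor & $14$ & $14-\delta$ & & & $\delta$\\\hline
Price $p$ & & $20-\delta$ & $5$ & $1$ & $\delta$\\\hline
\end{tabular}
\caption{Spending in one cell.}\label{tab:cell}
\end{table}

Each agent of a cell reports $p_j$ for the two goods on which she is meant to spend, and zero for all others. A watcher in team $r\in\{1,2\}$ reports $p_j$ for her own good and for the good $S_r$ of every cell, and zero for all others.

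The true valuations are as follows. An anchor values only $D$ in her cell, and a watcher values only her own good. Let $\omega_1=21/16$ and $\omega_2=25/24$. Agent $r$ values three goods of her cell: $M$ and $S_{3-r}$ at $\omega_r$ times their prices, and $S_r$ at $1+p_{S_r}/Z$ times its price.
\end{example}

These reports form a Nash equilibrium. Agent~1 spends $5$ on the self-contained set $\{M,S_2,D\}$, where the others spend $16$, and her premium there is $5/16$. Agent~2 spends $1$ on $\{M,S_1,D\}$, where the others spend $24$, and her premium is $1/24$. The watchers buy nothing in the cells, but they stop agent $r$ from lowering the price of $S_r$. Their share of the total budget vanishes as $Z$ grows. A much better allocation gives $M$ and $S_2$ to agent~1 and $S_1$ to agent~2.

\section{Case Study: Where the Bounds Differ}\label{sec:case}

It is instructive to evaluate inequality \eqref{eq:key} on Example~\ref{ex:cell}. Table~\ref{tab:account} does so for the better allocation just described, in the limit $Z\to\infty$.

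\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & $B_i$ & $a_i$ & $z_i$ & $w_i$ & $\ln\rho_i$ & Right side of \eqref{eq:key}\\\hline
Agent 1 & $10$ & $0.5$ & $1.6$ & $1.6$ & $0.8687$ & $0.8692$\\
Agent 2 & $2$ & $0$ & $2.5$ & $1.25$ & $0.9365$ & $0.9711$\\
Anchor & $14$ & $0$ & $0$ & $0$ & $0$ & $0$\\\hline
\end{tabular}
\caption{The upper bound applied to the lower bound instance.}\label{tab:account}
\end{table}

The inequality is tight for the anchor and almost tight for agent~1. Nearly all of the gap between Theorems~\ref{thm:upper} and~\ref{thm:lower} is due to agent~2. She takes goods only from agent~1, so the upper bound counts only the budget of agent~1 as her competition. In the example she also competes with the anchor, which makes her premium smaller.

\section{Concluding Remarks}

We have shown that strategic reporting costs the Fisher market mechanism a factor between $1.501$ and $1.506$ of the Nash social welfare in the worst case. The argument views each agent as a player in a proportional sharing game and each rival's bundle as a single commodity.

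Several questions remain. Finding the exact constant appears to require following chains of rivals, as Section~\ref{sec:case} suggests. For equal budgets the interval, from $1.485$ to $1.506$, is wider. In our lower bound the anchors and watchers are indifferent between their reports and the truth, so the answer may differ under a refinement of Nash equilibrium. Finally, our upper bound concerns pure equilibria, and we do not know whether it extends to mixed ones.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:char}}

We use the following lemma, proved in the next subsection. It lets an agent choose any market outcome that is consistent with the reports of the others, whatever the tie-breaking rule.

\begin{lemma}\label{lem:steer}
Let $x$ be the outcome of a Nash equilibrium $\hat v$, and fix an agent $i$. Let $(p',x')$ be a market equilibrium for the reports obtained from $\hat v$ by replacing $\hat v_i$ with the vector $p'$ itself. Add all goods with $p'_j=0$ to the bundle $x'_i$. Then $v_i\cdot x'_i\le v_i\cdot x_i$.
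\end{lemma}

When $i$ reports $p'$, every priced good is a best buy for her. So, to apply the lemma, it suffices to check that the other agents spend their budgets on best buys at $p'$ and that $i$ buys the remainder with exactly $B_i$.

Applying the lemma to $(p,x)$ itself shows that nobody values a good of price zero. We discard such goods, so that $p>0$.

Fix $i$. Let $r_j=v_{ij}/p_j$, and let $o_j=p_j-f_{ij}$ be the spending of the others on $j$. Draw an arc $j\to j'$ if some agent $l\ne i$ spends on $j$ and has $j'$ as a best buy. Write $j\rightsquigarrow j'$ if there is a directed path, possibly of length zero, from $j$ to $j'$. Define
\[
R_j=\max\{r_{j'}:j'\rightsquigarrow j\},\qquad \lambda=\min\{r_j:f_{ij}>0\}.
\]
Then $R_j\ge r_j$, and $R$ is nondecreasing along arcs. Any two goods bought by the same agent $l\ne i$ are joined by arcs in both directions, so $R$ is constant on the goods that $l$ buys.

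If $j\rightsquigarrow j'$, we can \emph{transfer} a small amount of the others' money from $j$ to $j'$. For each arc of the path, the agent who defines the arc moves that amount from its tail to its head. Budgets are preserved, and the total spending of the others changes only at $j$ and $j'$. Any finite number of sufficiently small transfers can be made together.

\medskip\noindent\textbf{(a) If $f_{ij}>0$, then $R_j=r_j$.}
Otherwise some $j'\rightsquigarrow j$ has $r_{j'}>r_j$. Transfer a small $\epsilon$ from $j'$ to $j$, and let $i$ spend $\epsilon$ more on $j'$ and $\epsilon$ less on $j$. The prices are unchanged and $i$ gains $\epsilon(r_{j'}-r_j)>0$. This contradicts Lemma~\ref{lem:steer}.

\medskip\noindent\textbf{(b) For every $t\ge\lambda$, the set $U=\{j:R_j>t\}$ satisfies}
\begin{equation}\label{eq:level}
\sum_{j\in U}R_jo_j\le\lambda\,p(U).
\end{equation}
Assume that $U\neq\emptyset$. Choose $j_0$ with $f_{ij_0}>0$ and $r_{j_0}=\lambda$, and let $L=\{j:j\rightsquigarrow j_0\}$. By (a), $R_{j_0}=\lambda$. Hence $R\le\lambda$ on $L$, and $L$ is disjoint from $U$. No arc leaves $U$ and no arc enters $L$.

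For a small $\epsilon>0$, define $\epsilon'$ by $\epsilon'p(L)=\epsilon p(U)$. Multiply the prices by $1+\epsilon$ on $U$, by $1-\epsilon'$ on $L$, and by $1$ elsewhere. The sum of the prices is still $B$. The multipliers are nondecreasing along arcs. Thus, for each $l\ne i$, all goods that $l$ buys have the same multiplier, and her other best buys have at least this multiplier. For small $\epsilon$, her new best buys are therefore exactly her old best buys with this multiplier. In particular, transfers along paths inside $U$ or inside $L$ keep all her spending on best buys.

For each $j\in U$, choose $\pi(j)\rightsquigarrow j$ with $r_{\pi(j)}=R_j$, and transfer $\epsilon o_j$ from $\pi(j)$ to $j$. Since $\pi(j)\in U$, this path lies in $U$. For each $j\in L$, transfer $\epsilon'o_j$ from $j$ to $j_0$ along a path in $L$. Let $i$ buy the remainder of every good. Her spending on good $j$ becomes
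\[
\begin{cases}
(1+\epsilon)f_{ij}+\epsilon\sum_{j'\in U:\,\pi(j')=j}o_{j'}& j\in U,\\
(1-\epsilon')f_{ij}& j\in L\setminus\{j_0\},\\
(1-\epsilon')f_{ij_0}-\epsilon'o(L)& j=j_0,\\
f_{ij}&\text{otherwise.}
\end{cases}
\]
These amounts are nonnegative for small $\epsilon$, and they sum to $B_i$. Her utility changes by
\[
\frac{\epsilon}{1+\epsilon}\sum_{j\in U}R_jo_j-\frac{\epsilon'}{1-\epsilon'}\,\lambda\,o(L),
\]
which is at most zero by Lemma~\ref{lem:steer}. We have $\epsilon'o(L)\le\epsilon'p(L)=\epsilon p(U)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives \eqref{eq:level}.

\medskip\noindent\textbf{(c) Conclusion.}
If $\lambda=0$, then \eqref{eq:level} with $t=0$ gives $o_j=0$ whenever $R_j>0$. So $i$ receives all of every good that she values.

If $\lambda>0$, let $\lambda_i=\lambda$ and $h_{ij}=(R_j/\lambda-1)^+$. Part (i) follows from $r_j\le R_j$, from (a), and from the fact that $r_j\ge\lambda$ on the goods that $i$ buys. Part (ii) holds because $R$ is constant on the goods that $l$ buys. Finally, for $t\ge0$ and $U=\{j:h_{ij}>t\}=\{j:R_j>\lambda(1+t)\}$, inequality \eqref{eq:level} reads
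\[
\sum_{j\in U}(1+h_{ij})o_j\le o(U)+f_i(U),
\]
which is Part (iii). \qed

\subsection{Proof of Lemma \ref{lem:steer}}

For $\eta\ge0$ and an allocation $\xi$, let
\[
G_\eta(\xi)=B_i\ln\big((p'+\eta v_i)\cdot\xi_i\big)+\sum_{l\ne i}B_l\ln(\hat v_l\cdot\xi_l).
\]
The allocation $x'$ maximizes $G_0$; adding the goods of price zero to $x'_i$ does not change $G_0$. Also, $p'\cdot x'_i=B_i$. Since the logarithm is strictly concave, every maximizer $\xi$ of $G_0$ has $p'\cdot\xi_i=B_i$.

For $\eta>0$, let $x^\eta$ be the outcome when $i$ deviates to the report $p'+\eta v_i$. It maximizes $G_\eta$, so
\[
G_\eta(x^\eta)\ge G_\eta(x')\ge G_0(x').
\]
Hence every limit point of $x^\eta$ as $\eta\to0$ maximizes $G_0$, and so $p'\cdot x_i^\eta\to B_i$. For small $\eta$, the first inequality above can be written as
\[
G_0(x^\eta)+B_i\ln\Big(1+\eta\,\frac{v_i\cdot x^\eta_i}{p'\cdot x^\eta_i}\Big)\ge G_0(x')+B_i\ln\Big(1+\eta\,\frac{v_i\cdot x'_i}{B_i}\Big).
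\]
As $G_0(x^\eta)\le G_0(x')$, it follows that
\[
v_i\cdot x_i^\eta\ge\frac{p'\cdot x^\eta_i}{B_i}\;v_i\cdot x'_i .
\]
The left side is at most $v_i\cdot x_i$, because $\hat v$ is a Nash equilibrium. Let $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

For $\rho>1$, let $\tau_0=1-\sqrt{1-1/\rho}$, and for $a,w\ge0$ define
\[
\Phi_\rho(a,w)=\min_{0\le\tau\le\tau_0}\Big[a\tau+\frac{w(1-\tau)^2}{4(\rho-1)}\Big].
\]
We need two lemmas. The first contains all the information about the game, and the second is an inequality between real numbers.

\begin{lemma}\label{lem:agent}
If $\rho_i>1$, then $\rho_i\le a_i+z_i+\Phi_{\rho_i}(a_i,w_i)$.
\end{lemma}

\begin{lemma}\label{lem:scalar}
Let $\rho>1$, $0\le a\le1$ and $0\le w\le z$. If $\rho\le a+z+\Phi_\rho(a,w)$, then
\[
\ln\rho\le\frac{a+z}{e}+\kappa\,(w+2a-a^2).
\]
\end{lemma}

We may assume that $y$ allocates everything and that $\NSW(y)>0$. Then $\sum_ic_{il}=B_l$ for every $l$. In particular $0\le c_{il}\le B_l$, so \eqref{eq:azw} gives $0\le a_i\le1$ and $0\le w_i\le z_i$. The two lemmas therefore prove \eqref{eq:key} when $\rho_i>1$. When $\rho_i\le1$, it holds because its right side is nonnegative.

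It remains to sum over the agents. First,
\[
\sum_iB_i(a_i+z_i)=\sum_l\sum_ic_{il}=B.
\]
Second,
\[
\sum_iB_iw_i=\sum_l\frac1{B_l}\sum_{i\ne l}c_{il}^2\le\sum_l\frac{(B_l-c_{ll})^2}{B_l}=\sum_lB_l(1-a_l)^2,
\]
so $\sum_iB_i(w_i+2a_i-a_i^2)\le B$. Thus \eqref{eq:key} gives
\[
\sum_iB_i\ln\rho_i\le B/e+\kappa B=\gamma B.
\]
Finally, $e^{0.409}=1.5053\ldots<1.506$. \qed

\subsection{Proof of Lemma \ref{lem:agent}}

Write $\rho=\rho_i$ and $h_j=h_{ij}$. These premiums exist by Theorem~\ref{thm:char}, since an agent who receives everything she values has $\rho_i\le1$. For $l\ne i$, let $H_l$ be the common value of $h_j$ on the goods that $l$ buys. Part (i) of the theorem and the identity $p_j=\sum_lf_{lj}$ give
\begin{align*}
v_i\cdot x_i&=\lambda_i\Big(B_i+\sum_jh_jf_{ij}\Big),\\
v_i\cdot y_i&\le\lambda_i\Big(B_i(a_i+z_i)+\sum_jh_jy_{ij}f_{ij}+\sum_{l\ne i}H_lc_{il}\Big).
\end{align*}
Since $v_i\cdot y_i=\rho\,v_i\cdot x_i$, we obtain
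\begin{equation}\label{eq:start}
\rho B_i\le B_i(a_i+z_i)+\sum_{l\ne i}H_lc_{il}+\sum_jf_{ij}(h_jy_{ij}-\rho h_j).
\end{equation}

Fix $\tau\in[0,\tau_0]$ and let
\[
\varphi(h)=\rho h-(h-\tau)^+=(\rho-1)h+\min\{h,\tau\}.
\]
Because $0\le y_{ij}\le1$, we have $h_jy_{ij}\le\tau y_{ij}+(h_j-\tau)^+$. So the last sum in \eqref{eq:start} is at most $\tau a_iB_i-\sum_j\varphi(h_j)f_{ij}$.

The function $\varphi$ is increasing and piecewise linear, with $\varphi(0)=0$. Multiply Part (iii) of Theorem~\ref{thm:char} by $\varphi'(t)$ and integrate over $t\ge0$. This yields
\[
\sum_j\varphi(h_j)f_{ij}\ge\sum_j\varphi(h_j)h_j(p_j-f_{ij})=\sum_{l\ne i}\varphi(H_l)H_lB_l .
\]
With $\theta_l=c_{il}/B_l\in[0,1]$, inequality \eqref{eq:start} now becomes
\begin{equation}\label{eq:mid}
\rho B_i\le B_i(a_i+z_i+\tau a_i)+\sum_{l\ne i}B_l\big[\theta_lH_l-\varphi(H_l)H_l\big].
\end{equation}
For all $H\ge0$ and $\theta\in[0,1]$,
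\begin{align*}
\theta H-\varphi(H)H&=\max\big\{\theta H-\rho H^2,\ (\theta-\tau)H-(\rho-1)H^2\big\}\\
&\le\max\Big\{\frac{\theta^2}{4\rho},\ \frac{((\theta-\tau)^+)^2}{4(\rho-1)}\Big\}\le\frac{\theta^2(1-\tau)^2}{4(\rho-1)}.
\end{align*}
The last step uses $(\theta-\tau)^+\le\theta(1-\tau)$, and also $(1-\tau)^2\ge(\rho-1)/\rho$, which holds because $\tau\le\tau_0$. Substitute this into \eqref{eq:mid}, use $\sum_{l\ne i}B_l\theta_l^2=B_iw_i$, and minimize over $\tau$. \qed

\subsection{Proof of Lemma \ref{lem:scalar}}

Fix $\rho>1$ and write $\Phi=\Phi_\rho$. Let $\psi(a)=2a-a^2$ for $a\le1$ and $\psi(a)=1$ for $a\ge1$. On the quadrant $a,w\ge0$, define
\[
K(a,w)=\frac{a+w}{e}+\kappa\big(w+\psi(a)\big),\qquad\Lambda(a,w)=a+w+\Phi(a,w).
\]
The function $K$ is concave and nondecreasing. The functions $\Phi$ and $\Lambda$ are nonnegative and positively homogeneous of degree one. We use $\ln t\le t/e$ throughout.

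\medskip\noindent\textbf{(a) $K\ge\ln\rho$ on the curve $\Lambda=\rho$.}
For $w>0$, the expression defining $\Phi$ has the unconstrained minimizer $\tau^*=1-2(\rho-1)a/w$. Let $\mathcal C$ be the cone on which $0\le\tau^*\le\tau_0$. On one side of $\mathcal C$ the constrained minimizer is $0$, and on the other it is $\tau_0$. So $\Lambda$ is linear on each side. The part of the curve outside $\mathcal C$ thus consists of two line segments, each joining a point of $\mathcal C$ to a coordinate axis. As $K$ is concave, three cases suffice.

\begin{enumerate}
\item \emph{$w=0$.} Then $\Phi=0$ and $a=\rho$, so $K\ge\rho/e\ge\ln\rho$.

\item \emph{$a=0$.} Then $\Phi=w/(4\rho)$, so $w=4\rho^2/(4\rho+1)\ge\rho-1/4$. Using $\ln(\gamma\rho)\le\gamma\rho-1$, we get
\[
K=\gamma w\ge\gamma\rho-\gamma/4\ge\ln\rho+1+\ln\gamma-\gamma/4 .
\]
This exceeds $\ln\rho$, because $1+\ln\gamma>0.105$ and $\gamma/4<0.103$.

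\item \emph{$(a,w)\in\mathcal C$.} Then $\Phi=a-(\rho-1)a^2/w$, and $\Lambda=\rho$ becomes $\rho(w+a^2)=(a+w)^2$. Since $\tau^*\ge0$, we have $w\ge2(\rho-1)a$. Together with $a+w\le\rho$, this gives $a<1$. Put $m=a+w$ and $u=a(1-a)\in[0,1/4]$. Then
\[
\rho=\frac{m^2}{m-u},\qquad K=\gamma m+\kappa u .
\]
If $m\le1/2$, then $a\le m$ gives $u\le m(1-m)$ and hence $\rho\le1$. So $m>1/2$.

For fixed $m>1/2$, the difference $\gamma m+\kappa u-\ln\big(m^2/(m-u)\big)$ is concave in $u\in[0,1/4]$. At $u=0$ it equals $\gamma m-\ln m\ge0$. At $u=1/4$ it equals
\[
F(m)=\gamma m+\frac\kappa4-\ln\frac{m^2}{m-1/4},
\qquad\text{with}\qquad
F'(m)=\gamma-\frac{m-1/2}{m(m-1/4)} .
\]
The sign of $F'$ is that of a quadratic with positive leading coefficient. We have $F'(1/2)>0$, $F'(2.1)<-0.002$ and $0<F'(2.12)<0.0004$. Hence the minimum of $F$ on $[1/2,\infty)$ is attained at $1/2$ or at some $m_0\in(2.1,2.12)$. First, $F(1/2)=\gamma/2+\kappa/4>0$. Second, $F''(m)=2/m^2-1/(m-1/4)^2>0$ for $m\ge1$, and
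\[
F(2.12)>0.86708+0.01028-0.87690=0.00046 .
\]
By convexity, $F(m_0)\ge F(2.12)-0.02\,F'(2.12)>0$.
\end{enumerate}

\noindent\textbf{(b) The general case.}
Let $T$ denote the right side of the claimed inequality. If $a=w=0$, then $z\ge\rho$ and $T\ge\rho/e\ge\ln\rho$. Otherwise let $s=\rho/\Lambda(a,w)$, so that $(sa,sw)$ lies on the curve of part (a).

If $s\le1$, then $z\ge w$ and monotonicity give $T\ge K(a,w)\ge K(sa,sw)\ge\ln\rho$.

If $s>1$, consider the concave function
\[
g(t)=\frac{\rho-t\,\Phi(a,w)}{e}+\kappa\big(tw+\psi(ta)\big),\qquad0\le t\le s .
\]
We have $g(0)=\rho/e\ge\ln\rho$ and $g(s)=K(sa,sw)\ge\ln\rho$. Hence $g(1)\ge\ln\rho$. The hypothesis $a+z\ge\rho-\Phi(a,w)$ gives $T\ge g(1)$. \qed

\subsection{Proof of Theorem \ref{thm:observable}}

If $i$ received all of every good that she values, these goods would form a self-contained set with $f_i(U)=p(U)$, contradicting $\sigma_i<1$. So Theorem~\ref{thm:char} provides premiums for every agent.

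Let $h=\max_jh_{ij}$. If $h>0$, then $U=\{j:h_{ij}=h\}$ is self-contained for $i$ by Part (ii), and Part (iii) gives $h\,(p(U)-f_i(U))\le f_i(U)$. Therefore $1+h\le1/(1-\sigma_i)$, which also holds if $h=0$. By Part (i), $v_i\cdot x_i\ge\lambda_iB_i$ and $v_i\cdot y_i\le\lambda_i(1+h)\,p\cdot y_i$. Thus
\[
\rho_i\le\frac1{1-\sigma_i}\cdot\frac{p\cdot y_i}{B_i}.
\]
The weighted arithmetic--geometric mean inequality gives $\prod_i(p\cdot y_i/B_i)^{B_i/B}\le\sum_ip\cdot y_i/B\le1$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Here we must rule out all deviations, not only small ones. The following lemma says that, under a suitable condition, an agent can do no better than in a proportional sharing game. Its bound is the tangent line to the payoff in that game.

\begin{lemma}\label{lem:share}
Let $\mathcal K$ be a set of agents with total budget $\beta$ whose reports vanish outside a set $E$ of goods. Let $q>0$ be the equilibrium prices of the market that consists only of $\mathcal K$ and $E$. Let $(p',x')$ be a market equilibrium of any larger market in which the agents of $\mathcal K$ make the same reports. Then:
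\begin{enumerate}[(a)]
\item $p'_j\ge q_j$ for all $j\in E$.
\item If an agent $i\notin\mathcal K$ spends $d$ on $E$, then for every $\omega\ge1$,
\[
\omega^2\sum_{j\in E}q_jx'_{ij}\le d+\beta(\omega-1)^2 .
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Part (i).}
Consider Example~\ref{ex:cell}. The prices $p$ and the spending in Table~\ref{tab:cell}, with each watcher buying her own good, form a market equilibrium for the reports. It is the only one. Indeed, prices are unique, and a watcher's own good is reported by nobody else and costs her whole budget. Each of $S_1$, $S_2$ and $D$ then has only one possible buyer, which fixes the spending on $M$.

Anchors and watchers receive everything they value, so they cannot gain by deviating. Consider agent $r\in\{1,2\}$ of some cell. Write $S=S_r$, $\sigma=p_S$ and $\omega=\omega_r$. Let $\mathcal K$ be the other two agents of the cell, let $\beta$ be their total budget, and let $E=\{M,S_{3-r},D\}$. Let $b$ be the spending of agent $r$ on $M$. Then $(\beta,b)=(16,5)$ for $r=1$ and $(\beta,b)=(24,1)$ for $r=2$. In both cases
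\[
p(E)=\beta+b,\qquad\omega=1+b/\beta,\qquad B_r=b+\sigma .
\]
Her utility at the given reports is
\begin{equation}\label{eq:base}
\omega b+\Big(1+\frac\sigma Z\Big)\sigma=B_r+\frac{b^2}{\beta}+\frac{\sigma^2}{Z}.
\end{equation}
Now let her make any report, and let $(p',x')$ be any resulting market equilibrium. Suppose that she spends $d$ on $E$ and $d'$ on $S$, so that $d+d'\le B_r$. We bound her value from $E$ and from $S$ separately.

\emph{Value from $E$.} The prices $q=p/\omega$ clear the market formed by $\mathcal K$ and $E$. To see this, let agent $3-r$ buy $S_{3-r}$, let the anchor buy $D$, and let both spend the rest on $M$. Both purchases are affordable, they are best buys, and $q(E)=\beta$. On $E$, the valuation of agent $r$ is at most $\omega p=\omega^2q$. By Lemma~\ref{lem:share}(b), her value from $E$ is at most
\[
d+\beta(\omega-1)^2=d+b^2/\beta .
\]

\emph{Value from $S$.} Let her share of $S$ be $u$ and let $p'_S=t\sigma$, so that $d'=t\sigma u$. We claim that
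\begin{equation}\label{eq:side}
\Big(1+\frac\sigma Z\Big)\sigma u\le d'+\frac{\sigma^2}{Z}.
\end{equation}
This is clear if $t\ge1$, so let $t<1$. The watchers of team $r$ then buy only goods with $p'_j/p_j\le t$. By Lemma~\ref{lem:share}(a), applied to the three agents and four goods of another cell with $q=p$, no other cell contains such a good. So each of these watchers spends at most $t$ on her own good, and together they spend at most $t\sigma(1-u)$ on $S$. Hence $Z\le tZ+t\sigma(1-u)$, which gives $1-t\le\sigma(1-u)/Z$. Therefore
\[
\Big(1+\frac\sigma Z\Big)\sigma u-d'=\sigma u(1-t)+\frac{\sigma^2u}{Z}\le\frac{\sigma^2}{Z}\,u(2-u)\le\frac{\sigma^2}{Z},
\]
and \eqref{eq:side} holds.

Adding the two bounds shows that no deviation yields more than \eqref{eq:base}. The reports thus form a Nash equilibrium.

Let $y$ give $M$ and $S_2$ to agent~1 and $S_1$ to agent~2 in every cell, and let the anchors and watchers keep the goods they value. As $Z\to\infty$,
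\[
\rho_1=\frac{\frac{21}{16}(21-\delta)}{10+\frac{25}{16}+\frac{25}{Z}}\to\frac{441}{185},
\qquad
\rho_2=\frac{\frac{25}{24}\cdot5}{2+\frac1{24}+\frac1Z}\to\frac{125}{49},
\]
and all other ratios equal $1$. The total budget is $26Z^2+2Z$. Hence
\[
\ln\frac{\NSW(y)}{\NSW(x)}\to\frac{10\ln(441/185)+2\ln(125/49)}{26}=0.406149\ldots,
\]
which exceeds $\ln1.501=0.406131\ldots$.

\medskip\noindent\textbf{Proof of Part (ii).}
Delete agent~2, the good $S_2$ and team~2, and give every remaining agent budget $1$. In each cell, agent~1 spends $b=2/5$ on $M$ and $\sigma=3/5$ on $S_1$. The anchor spends $\delta$ on $D$ and the rest on $M$. Reports are defined from the resulting prices as before. Agent~1 values $M$ at $\omega=7/5$ times its price and $S_1$ at $1+\sigma/Z$ times its price.

The verification above applies with $\mathcal K$ consisting of the anchor, $E=\{M,D\}$ and $\beta=1$. By \eqref{eq:base}, the equilibrium utility of agent~1 tends to $29/25$. Giving her both $M$ and $S_1$ yields a utility that tends to $49/25+3/5=64/25$. The copies of agent~1 hold half of the total budget in the limit, so the ratio of Nash social welfares tends to $\sqrt{64/29}=1.4855\ldots$. \qed

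\subsection{Proof of Lemma \ref{lem:share}}

For $j\in E$, let $t_j=p'_j/q_j$ and $d_j=p'_jx'_{ij}$. For $\tau>0$, let $E_\tau=\{j\in E:t_j\le\tau\}$.

Suppose that $l\in\mathcal K$ spends on some $j\in E_\tau$ at the prices $q$. Then every $j'\in E\setminus E_\tau$ satisfies
\[
\frac{\hat v_{lj'}}{p'_{j'}}\le\frac{\hat v_{lj}}{q_jt_{j'}}<\frac{\hat v_{lj}}{p'_j},
\]
so at the prices $p'$ she spends her whole budget on $E_\tau$. The agents who spend on $E_\tau$ at the prices $q$ have total budget at least $q(E_\tau)$. Hence $p'(E_\tau)\ge q(E_\tau)$, and taking $\tau=\min_jt_j$ proves (a). The same fact gives, for every $\tau$,
\begin{equation}\label{eq:cum}
\sum_{j\in E_\tau}d_j\le p'(E_\tau)-q(E_\tau)=\sum_{j\in E_\tau}q_j(t_j-1).
\end{equation}

The weight $(\omega^2/t-1)^+$ is nonnegative and nonincreasing in $t$. Summation by parts in \eqref{eq:cum} therefore gives the second inequality in
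\[
\omega^2\sum_{j\in E}q_jx'_{ij}=\sum_{j\in E}d_j\frac{\omega^2}{t_j}
\le d+\sum_{j\in E}d_j\Big(\frac{\omega^2}{t_j}-1\Big)^+
\le d+\sum_{j\in E}q_j(t_j-1)\Big(\frac{\omega^2}{t_j}-1\Big)^+ .
\]
Finally, $(t-1)(\omega^2/t-1)=\omega^2+1-t-\omega^2/t\le(\omega-1)^2$ for all $t>0$, and $q(E)=\beta$. This proves (b). \qed

\end{document}
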